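# A short proof of the regularity of statistical manifolds based on a balanced chart

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Newton's regularity theorem for the manifolds of measures modelled on $L^\lambda(\mu)$, $\lambda\in[2,\infty)$, by means of the chart $p-1+\log p$. One lemma on pointwise differentiation reduces the smoothness of the $\alpha$-divergences to three growth bounds on a function of two real variables. The probability measures form a graph, which a shear flattens globally, and the derivatives of their embedding are controlled by the Cauchy–Schwarz inequality. The argument also shows that the $\alpha$-divergence is jointly of class $C^{\lceil\lambda\rceil-1}$, on every probability space, precisely when $\lceil\lambda\rceil-\lambda\le(1-|\alpha|)/2$.

## 1. Introduction

This paper simplifies the proof of the main result of Newton [9], which concerns a family of Banach manifolds designed for Bayesian estimation. Errors in approximate posterior distributions are commonly measured by the Kullback–Leibler divergence. This involves both a density and its logarithm, and Newton's *balanced chart* controls the two together by taking their sum as the coordinate.

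Fix $\lambda\in[2,\infty)$, and let $l:=\lceil\lambda\rceil-1$ be the largest integer strictly below $\lambda$. The result consists of Propositions 3.1 and 4.1 and Corollary 5.1 of [9], which make the following assertions. (Definitions are given in the sections below.)

- **(A)** The balanced chart identifies a set of finite measures, $\tilde M$, with $L^\lambda(\mu)$.
- **(B)** The probability measures in $\tilde M$ form a $C^l$-embedded submanifold $M$, for which the centred balanced chart is a global chart. In these charts, the inclusion and its first $l$ derivatives are bounded on bounded sets.
- **(C)** For every $\alpha\in[-1,1]$, the $\alpha$-divergence is of class $C^{i,j}$ whenever $0\le i,j\le\lfloor\lambda\rfloor-1$ and $i+j\le l$.

The proof in [9] uses two separate lemmas on superposition operators. Each treats differentiability and continuity by separate estimates, and the second divides into cases according to which of $i$ and $j$ vanish. The embedding is obtained by computing an orthogonal complement in $L^2(\mu)$, transferring it to $L^\lambda(\mu)$, and applying an immersion criterion. The bounds in (B) come from estimates of relative entropies.

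Here there is one lemma, containing one convergence argument and no cases. Applied to the total mass, it shows that $M$ is a smooth graph, so that no complement has to be computed. The sign of the normalising constant and the Cauchy–Schwarz inequality replace the entropy estimates. Applied to the whole integrand of the divergence, the same lemma gives (C), with a range of $(i,j)$ that is sometimes larger.

Section 2 recalls the background and credits the ingredients. Sections 3, 4 and 5 prove (A), (B) and (C), respectively. Section 5 also determines when the divergences are jointly of class $C^l$.

## 2. Information geometry

Let $(\mathbb X,\mathcal X,\mu)$ be any probability space, with expectation $\mathbf E_\mu$. Let $P$ and $Q$ be finite measures having strictly positive densities $p$ and $q$ with respect to $\mu$. Their $\alpha$-divergence [1] is $\mathcal D_\alpha(P\mid Q):=\mathbf E_\mu\,\delta_\alpha(p,q)$, where

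$$
\delta_\alpha(p,q):=\begin{cases}
q-p+p\log(p/q), & \alpha=-1,\\[3pt]
\dfrac{2p}{1+\alpha}+\dfrac{2q}{1-\alpha}-\dfrac{4\,p^{(1-\alpha)/2}q^{(1+\alpha)/2}}{1-\alpha^2}, & |\alpha|<1,\\[7pt]
p-q+q\log(q/p), & \alpha=1.
\end{cases}\tag{1}
$$

On a parametric model, the Fisher metric and the $\alpha$-connections can be recovered from the mixed second and third derivatives of $\mathcal D_\alpha$ [1, 5]. A non-parametric theory therefore needs charts in which these derivatives exist.

Pistone and Sempi [11] constructed a non-parametric manifold with charts in exponential Orlicz spaces. Newton introduced the balanced chart in a Hilbert setting in [8], and extended it to $L^\lambda(\mu)$ in [9]. His later Sobolev construction [10] proves a variant of the one-variable superposition lemma, and refers to [9] for the smoothness of the Kullback–Leibler divergence. Montrucchio and Pistone [7] treat a wider class of charts with linear growth. They give direct proofs of first-order differentiability for the superposition operator and the normalising function, using the integral form of the remainder, as we do.

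The method of Lemma 3.1 below is classical. Growth conditions for superposition operators go back to Krasnosel'skii and Vainberg, and the use of dominated subsequences is standard. (See Chapter 1 of [2] and Chapter 3 of [3].) The functions $\psi$ and $\xi_\alpha$, and the construction of the normalising function by monotonicity and the implicit function theorem, are taken from [8, 9]. We prove everything that we need about them.

Besides elementary calculus and integration theory, we use two textbook facts.

- **(F1)** A convergent sequence in $L^\lambda(\mu)$ has a subsequence that converges almost surely to the same limit and is dominated by an element of $L^\lambda(\mu)$ ([4], Theorem 4.9).
- **(F2)** Let $G$ be a Banach space and let $h:G\times\mathbb R\to\mathbb R$ be of class $C^l$, $l\ge1$. If $h(a_0,z_0)=1$ and $\partial_zh(a_0,z_0)\ne0$, then there is a $C^l$ function $\zeta$, defined near $a_0$, with $\zeta(a_0)=z_0$ and $h(a,\zeta(a))=1$ (the implicit function theorem; [6], Chapter I).

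All derivatives are Fréchet derivatives. A map $F$ of two variables is *of class $C^{i,j}$* if its partial derivatives $D_1^mD_2^nF$, for $m\le i$ and $n\le j$, exist in any order of differentiation and are jointly continuous in operator norm. We write $\|\cdot\|_r$ for the norm of $L^r(\mu)$, and $\|\cdot\|$ for that of $L^\lambda(\mu)$ and for operator norms.

## 3. The manifolds of finite measures

Let $\tilde G:=L^\lambda(\mu)$, and let $\tilde M$ consist of the finite measures $P$ equivalent to $\mu$ for which both $p$ and $\log p$ lie in $\tilde G$. The balanced chart is

$$\tilde\phi(P):=p-1+\log p .$$

The function $y\mapsto y-1+\log y$ is an increasing $C^\infty$-diffeomorphism from $(0,\infty)$ to $\mathbb R$. Its inverse, $\psi$, satisfies

$$\psi(0)=1,\qquad \psi'=\frac{\psi}{1+\psi},\qquad(\log\psi)'=\frac1{1+\psi}.$$

In particular $\psi$ is increasing and convex. Both derivatives lie in $(0,1)$, and so

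$$0<\psi(z)\le1+|z|,\qquad|\log\psi(z)|\le|z|.\tag{2}$$

**Proposition 3.1.** *The map $\tilde\phi:\tilde M\to\tilde G$ is bijective, and $\tilde\phi^{-1}(a)$ has density $\psi(a)$.*

**Proof.** The equation $p-1+\log p=a$ is equivalent to $p=\psi(a)$. By (2), this density defines an element of $\tilde M$ for every $a\in\tilde G$. ∎

Smoothness on $\tilde M$ is understood in this chart. The next lemma supplies all the analysis required for (B) and (C).

**Lemma 3.1.** *Let $r\in[1,\lambda]$, and let $i,j\ge0$ be integers with $i+j<\lambda/r$. Let $f\in C^\infty(\mathbb R^2)$, write $f_{m,n}:=\partial_y^m\partial_z^nf$, and suppose that, for some $K<\infty$,*

$$|f_{m,n}(y,z)|\le K(1+|y|+|z|)^{\lambda/r-m-n}\qquad(0\le m\le i,\ 0\le n\le j).\tag{3}$$

*Then $(a,b)\mapsto f(a,b)$ is a map of class $C^{i,j}$ from $\tilde G\times\tilde G$ to $L^r(\mu)$. Its partial derivative of order $(m,n)$ is the multilinear map*

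$$T_{m,n}(a,b):(u_1,\dots,u_{m+n})\mapsto f_{m,n}(a,b)\,u_1\cdots u_{m+n}.$$

**Proof.** Fix $m\le i$ and $n\le j$. Put $k=m+n$, and define $s\in[1,\infty)$ by $1/s=1/r-k/\lambda$. Then (3) reads

$$|f_{m,n}(y,z)|^s\le K^s(1+|y|+|z|)^\lambda ,$$

and so $f_{m,n}(a,b)\in L^s(\mu)$. Suppose that $(a_\nu,b_\nu)\to(a,b)$ in $\tilde G\times\tilde G$. By (F1) and dominated convergence, every subsequence has a further subsequence along which $f_{m,n}(a_\nu,b_\nu)\to f_{m,n}(a,b)$ in $L^s(\mu)$. Hence the whole sequence converges. Hölder's inequality,

$$\|g\,u_1\cdots u_k\|_r\le\|g\|_s\|u_1\|\cdots\|u_k\|,$$

now shows that $T_{m,n}(a,b)$ is a bounded multilinear map, depending continuously on $(a,b)$ in operator norm.

Differentiability follows from this continuity. If $m<i$ and $h\in\tilde G$ then, pointwise on $\mathbb X$,

$$f_{m,n}(a+h,b)-f_{m,n}(a,b)-f_{m+1,n}(a,b)h=\int_0^1\big(f_{m+1,n}(a+th,b)-f_{m+1,n}(a,b)\big)h\,dt.$$

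Multiply by $u_1\cdots u_k$, where each factor is in the unit ball of $\tilde G$. By Minkowski's integral inequality, the result has $L^r(\mu)$ norm at most

$$\|h\|\sup_{0\le t\le1}\|T_{m+1,n}(a+th,b)-T_{m+1,n}(a,b)\|=o(\|h\|).$$

Thus $D_1T_{m,n}=T_{m+1,n}$. Exchanging the variables gives $D_2T_{m,n}=T_{m,n+1}$ for $n<j$. Since $T_{0,0}(a,b)=f(a,b)$, the lemma follows. ∎

We apply the lemma to functions built from

$$\xi_\alpha:=\frac{2}{1-\alpha}\,\psi^{(1-\alpha)/2}\quad(-1\le\alpha<1),\qquad\xi_1:=\log\psi .$$

Note that $\xi_{-1}=\psi$. Setting $\kappa:=(1+|\alpha|)/2\le1$, we have, for some $K<\infty$,

$$|\xi_{\pm\alpha}(z)|\le K(1+|z|)^\kappa,\qquad\sup_z|\xi_{\pm\alpha}^{(k)}(z)|<\infty\quad(k\ge1).\tag{4}$$

The first bound comes from (2). For the second, consider the functions $e_{t,n}:=\psi^t/(1+\psi)^n$, $0\le t\le n$. They are bounded by $1$, and their linear span is closed under differentiation because $e_{t,n}'=t\,e_{t,n+1}-n\,e_{t+1,n+2}$. This span contains $\xi_{\pm\alpha}'=e_{(1\mp\alpha)/2,\,1}$.

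**Corollary 3.1.** *For $\alpha\in[-1,1]$ and $r\in[1,\lambda]$, the map $a\mapsto\xi_\alpha(a)$ from $\tilde G$ to $L^r(\mu)$ is Lipschitz and of class $C^{\lceil\lambda/r\rceil-1}$. For $1\le k<\lambda/r$, its $k$th derivative is $(u_1,\dots,u_k)\mapsto\xi_\alpha^{(k)}(a)u_1\cdots u_k$, and is bounded uniformly in $a$.*

**Proof.** By (4), Lemma 3.1 applies to $f(y,z)=\xi_\alpha(y)$ with $i=\lceil\lambda/r\rceil-1$ and $j=0$. By Hölder's inequality, the $k$th derivative has norm at most $\sup|\xi_\alpha^{(k)}|$. The Lipschitz property holds because $|\xi_\alpha'|\le1$ and $r\le\lambda$. ∎

The case $r=2$ gives the regularity of Amari's $\alpha$-embeddings found in [9].

## 4. The manifolds of probability measures

Let $M:=\{P\in\tilde M:P(\mathbb X)=1\}$ and $G:=\{a\in\tilde G:\mathbf E_\mu a=0\}$. Identifying real numbers with constant functions, we have the topological direct sum $\tilde G=G\oplus\mathbb R$. The centred chart $\phi:M\to G$ is the first component of $\tilde\phi$:

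$$\phi(P):=\tilde\phi(P)-\mathbf E_\mu\tilde\phi(P).$$

**Proposition 4.1.**

(i) *The map $\phi:M\to G$ is bijective.*

(ii) *The map $\rho:=\tilde\phi\circ\phi^{-1}:G\to\tilde G$ extends to a $C^l$-diffeomorphism of $\tilde G$. In particular $M$, with the chart $\phi$, is a $C^l$-embedded submanifold of $\tilde M$.*

(iii) *Each of $\rho,D\rho,\dots,D^l\rho$ is bounded on bounded subsets of $G$.*

**Proof.** Let $\Psi(b):=\mathbf E_\mu\psi(b)$, $b\in\tilde G$, be the total mass, so that $\tilde\phi(M)=\Psi^{-1}(1)$. By Corollary 3.1 with $r=1$, $\Psi$ is of class $C^l$ and $D\Psi,\dots,D^l\Psi$ are bounded on $\tilde G$.

(i) Let $a\in G$. The function $z\mapsto\Psi(a+z)$ has derivative $\mathbf E_\mu\psi'(a+z)>0$. It tends to $0$ as $z\to-\infty$, by dominated convergence, and its value at $z=0$ is at least $\psi(0)=1$, by Jensen's inequality. So it takes the value $1$ at exactly one point $Z(a)$, and

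$$Z(a)\le0.\tag{5}$$

Thus $\tilde\phi(M)$ is the graph $\{a+Z(a):a\in G\}$. A graph projects bijectively onto its base, which proves (i) and shows that $\rho(a)=a+Z(a)$.

(ii) By (F2) and the uniqueness of $Z(a)$, the function $Z$ is of class $C^l$. The shears

$$a+z\mapsto a+z\pm Z(a)\qquad(a\in G,\ z\in\mathbb R)$$

are therefore mutually inverse $C^l$ maps of $\tilde G$. The one with the plus sign agrees with $\rho$ on the closed, complemented subspace $G$.

(iii) Let $p:=\psi(\rho(a))$ and $c(a):=D\Psi_{\rho(a)}1=\mathbf E_\mu[p/(1+p)]$. By (5) and (2), $p\le\psi(a)\le1+|a|$. The Cauchy–Schwarz inequality now gives

$$1=(\mathbf E_\mu p)^2\le c(a)\,\mathbf E_\mu[p(1+p)]\le c(a)\big(1+(1+\|a\|)^2\big).\tag{6}$$

So $1/c$ is bounded on bounded sets. Differentiating $\Psi\circ\rho=1$, we obtain

$$c(a)DZ_a=-D\Psi_{\rho(a)}|_G,\qquad c(a)D^kZ_a=-R_k(a)\quad(2\le k\le l).$$

Here, by the chain rule, $R_k(a)$ is a finite sum of terms $D^n\Psi_{\rho(a)}(D^{k_1}\rho_a,\dots,D^{k_n}\rho_a)$ with $2\le n\le k$ and $1\le k_1,\dots,k_n<k$. The derivatives of $\Psi$ are globally bounded, so induction on $k$ shows that $D^kZ$ and $D^k\rho$ are bounded on bounded sets for $1\le k\le l$. Finally, $\rho(0)=0$, and so the bound on $D\rho$ over a ball centred at $0$ also bounds $\rho$ there. ∎

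## 5. The $\alpha$-divergences

Recall that $\kappa=(1+|\alpha|)/2\le1$. Every pair $(i,j)$ allowed in (C) satisfies (7) below, and so the next proposition contains (C).

**Proposition 5.1.** *Let $\alpha\in[-1,1]$, and let $i,j\ge0$ be integers such that*

$$i+j<\lambda\qquad\text{and}\qquad\max\{i,j\}+\kappa\le\lambda.\tag{7}$$

*Then $\mathcal D_\alpha$ is finite and of class $C^{i,j}$ on $\tilde M\times\tilde M$ and on $M\times M$. In the chart $\tilde\phi$, its derivatives are obtained by differentiating under $\mathbf E_\mu$.*

**Proof.** In the chart $\tilde\phi$ the divergence is $\mathbf E_\mu f(a,b)$, where $f(y,z):=\delta_\alpha(\psi(y),\psi(z))$. By (1), $f$ is a linear combination of $\psi(y)$, $\psi(z)$ and products $\xi_\alpha(v)\xi_{-\alpha}(w)$ with $v,w\in\{y,z\}$.

Each factor has at most linear growth and bounded derivatives. After one or more differentiations, each term of the Leibniz expansion contains at most one undifferentiated factor, which is $\xi_\alpha$ or $\xi_{-\alpha}$. After differentiation in both variables, no surviving term contains such a factor. So (4) gives, for $m\le i$ and $n\le j$,

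$$|f_{m,n}(y,z)|\le K\begin{cases}(1+|y|+|z|)^2,&m=n=0,\\ (1+|y|+|z|)^\kappa,&\text{exactly one of }m,n\text{ is }0,\\ 1,&m,n\ge1.\end{cases}\tag{8}$$

Since $\lambda\ge2$ and (7) holds, each exponent in (8) is at most $\lambda-m-n$. Lemma 3.1 with $r=1$, followed by the bounded linear map $\mathbf E_\mu$, proves the assertions on $\tilde M\times\tilde M$. The assertion on $M\times M$ follows by composing with the $C^l$ map $\rho$ in each variable, since $i,j\le l$. ∎

This completes the proof of (A)–(C).

**Remark 5.1.** For all $\alpha$, we have $f_{1,1}(y,z)=-\xi_\alpha'(y)\xi_{-\alpha}'(z)$. If $\lambda>2$, then $(i,j)=(1,1)$ satisfies (7), and we recover the Fisher metric in the chart $\tilde\phi$:

$$\langle u,v\rangle_P=-\mathbf E_\mu f_{1,1}(a,a)\,uv=\mathbf E_\mu\frac{p}{(1+p)^2}\,uv,\qquad a=\tilde\phi(P).$$

If $\lambda>3$, then $(2,1)$ also satisfies (7). This gives the third derivative from which the $\alpha$-derivatives of [9] are defined.

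**Corollary 5.1.** *If $l+\kappa\le\lambda$, then $\mathcal D_\alpha$ is jointly of class $C^l$. In particular, this holds for every $\alpha\in[-1,1]$ when $\lambda$ is an integer.*

**Proof.** Every pair with $i+j\le l$ satisfies (7), so all partial derivatives of total order at most $l$ exist and are continuous. ∎

The abstract of [9] summarises (C) by describing the divergences as being of class $C^l$. The following example shows that, if this is read as joint smoothness, the hypothesis of Corollary 5.1 is needed. It does not affect (C), which is the statement proved in [9].

**Example 5.1.** Let $\mu$ be Lebesgue measure on $(0,1)$, and suppose that $\lambda<l+\kappa$. We show that $\mathcal D_\alpha$ is not of class $C^l$ on $\tilde M\times\tilde M$. Since $\mathcal D_\alpha(P\mid Q)=\mathcal D_{-\alpha}(Q\mid P)$, we may take $\alpha\le0$, so that $\kappa=(1-\alpha)/2$.

The density $p(x):=x^{-1/(l+\kappa)}\ge1$ defines an element $P$ of $\tilde M$. By (1),

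$$H(b):=\mathcal D_\alpha(\mu\mid\tilde\phi^{-1}(b))-\mathcal D_\alpha(P\mid\tilde\phi^{-1}(b))=\text{const}+\kappa^{-1}\mathbf E_\mu\big[(p^\kappa-1)\,\xi_{-\alpha}(b)\big].$$

The function $\xi_{-\alpha}$ is not a polynomial, because its derivative is bounded and non-constant. So there is a $z\in\mathbb R$ with $\xi_{-\alpha}^{(l)}(z)\ne0$. In the bounded directions $u_n:=\min\{p,n\}$, (4) permits differentiation under the integral, and

$$\frac{d^l}{dt^l}H(z+tu_n)\Big|_{t=0}=\kappa^{-1}\xi_{-\alpha}^{(l)}(z)\,\mathbf E_\mu\big[(p^\kappa-1)u_n^l\big].$$

This is unbounded in $n$ by monotone convergence, since $\mathbf E_\mu p^{l+\kappa}=\infty$ and $\mathbf E_\mu p^l<\infty$. But $\|u_n\|\le\|p\|<\infty$, and so $H$ has no $l$th Fréchet derivative at the constant function $z$. Hence $\mathcal D_\alpha$ is not of class $C^l$. For the Kullback–Leibler divergence $\kappa=1$, and the example applies to every non-integer $\lambda$.

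## 6. Concluding remarks

The restrictions on $(i,j)$ come from a count of moments. A coordinate in $L^\lambda(\mu)$ provides $\lambda$ moments, each direction of differentiation uses one, and those left over must cover the growth of the differentiated integrand. The three lines of (8) thus account for $\lambda\ge2$, for $\max\{i,j\}+\kappa\le\lambda$, and for $i+j<\lambda$. The last inequality is strict so that the exponent $s$ in Lemma 3.1 is finite.

The auxiliary lemmas of [9] are consequences of the same count. Lemma 3.1 there is Corollary 3.1 here. Lemma 5.1 there follows from our Lemma 3.1 because (8) also holds for the single product $\xi_\alpha(y)\xi_{-\alpha}(z)$. The geometric calculations of [9] can therefore be based on the present proof without change.
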